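\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\Oc{\mathcal O}
\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\R{\mathcal R}
\newcommand\Ct{\widetilde C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Curves of low genus on very general Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least geometric genus of a curve on the Prym variety of a
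very general double cover, \'etale or ramified, in every dimension $n\ge 5$:
it is the genus of the covering curve. In the \'etale case this genus is
$2n+1$. We show that no genus from $2n+2$ to $3n-2$ occurs and that, for
$n\ge 8$, the curves of genus $2n+1$ are the translates of the multiples of
the Abel--Prym curve. The proof represents first-order deformations of the
pair (abelian variety, curve) by functions on the zeros of a general
$1$-form.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Every complex abelian variety is a quotient of a Jacobian, but the least
dimension of such a Jacobian is known in few cases. For a simple abelian
variety it equals the least geometric genus of a curve lying on it. Pirola
\cite{P} proved that a curve on a very general abelian variety of dimension
$n\ge4$ has genus greater than $n(n-1)/2$. This is sharp for $n=4,5$, where
the general abelian variety is isogenous to a Prym variety; the curves of
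minimal genus in low dimension were studied by Bardelli, Ciliberto and Verra
\cite{BCV}.

For Prym varieties of arbitrary dimension $n$ the problem goes back to
Naranjo and Pirola \cite{NP}. They conjectured that a very general Jacobian
of dimension $n\ge 4$ contains no curve of genus $h$ with $n<h<2n-2$, and
proved an analogous statement for Prym varieties (we follow the account in
\cite{M}). The conjecture was proved by Marcucci \cite{M}, who explains that
the degeneration method stops at genus $2n-2$ because it needs the limit
curves to be rigid. The natural candidate for a curve of least genus on a
Prym variety is the Abel--Prym curve, which in the \'etale case has genus
$2n+1$.

In this paper we solve the problem, for ramified covers as well. We use the
following notation:
\begin{itemize}
\item[$\R_{g,r}$:] the stack of connected double covers $\Ct\to C$ of smooth
curves of genus $g\ge1$ with $r\ge0$ branch points; it is irreducible of
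dimension $3g-3+r$, and $\Ct$ has genus $2g-1+r/2$.
\item[$P$:] the Prym variety of such a cover, of dimension $n=g-1+r/2$.
\item[$j$:] the Abel--Prym map $\Ct\to P$, given up to translation by
$x\mapsto x-\sigma(x)$, where $\sigma$ is the covering involution.
\end{itemize}

\begin{theorem}\label{thm:intro}
Let $P$ be the Prym variety of a very general cover in $\R_{g,r}$, and assume
$n=\dim P\ge5$.
\begin{itemize}
\item[(i)] The least geometric genus of an irreducible curve in $P$ is
$2g-1+r/2$. In particular it is $2n+1$ when $r=0$.
\item[(ii)] If $r=0$, then $P$ contains no irreducible curve of geometric
genus $h$ with $2n+2\le h\le 3n-2$.
\item[(iii)] If $r=0$ and $n\ge8$, the irreducible curves of geometric genus
$2n+1$ in $P$ are exactly the translates of the curves $(t\cdot j)(\Ct)$,
with $t\in\ZZ\setminus\{0\}$.
\end{itemize}
\end{theorem}

Since $P$ is very general, a map $f:D\to P$ from a smooth curve of genus $h$
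follows every deformation of the cover. Let $\omega$ be a general $1$-form on
$P$ and let $Y\subset D$ be the set of moving zeros of $f^*\omega$. A
first-order deformation along which the class of $\omega$ stays holomorphic
is represented by a function on $Y$. We multiply these functions with the
$1$-forms of $P$, and estimate from both sides the dimension of the space of
products.

For (i) the estimate applies to any family. If a very general member of a
family of abelian $n$-folds with $m$ moduli is generated by a curve of genus
$h>n$, then
\[
h\ \ge\ m-n+1
\]
(Proposition \ref{prop:bound}), and Prym varieties give equality. For (ii)
and (iii) the main point is that, in the \'etale case, the functions can be
normalized so that the space of products is totally isotropic for the residue
pairing (Proposition \ref{prop:iso}).

Some of the tools have a history. Multiplication of $1$-forms was used in
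\cite{CGT} to bound the number of moduli of Jacobians with extra
endomorphisms. The forms in Lemma \ref{lem:res}(ii) are the adjoint forms of
Collino and Pirola \cite{CP}. The comparison of quadrics in the proof of
(iii) follows an argument of Voisin \cite[Remark 4.2.5]{BP}, applied to
isogenies of Jacobians in \cite{MNP} and of Prym varieties in \cite{LM}.

In \S\,\ref{S:def} we set up the deformation theory, and in
\S\,\ref{S:prym} we collect the known facts on Prym varieties that we need.
The two propositions above are proved in \S\,\ref{S:approach}. In
\S\,\ref{S:main} we prove the theorem and state two questions.

\section{Deformations of a curve mapping to an abelian variety}\label{S:def}

We work over $\CC$. Let $\A\to S$ be a polarized abelian scheme of relative
dimension $n\ge3$ over a smooth irreducible variety. Let $m$ be its number of
moduli, that is, the dimension of the image of $S$ in the moduli space. We
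fix a very general point $s\in S$ and put $A=\A_s$ and $T=T_sS$. The letter
$D$ always denotes a smooth connected projective curve, and $h$ its genus.

\begin{lemma}\label{lem:spread}
Every morphism $f:D\to A$ extends to a morphism $\D\to\A|_B$ over an analytic
neighbourhood $B$ of $s$, where $\D\to B$ is a smooth proper family of
curves.
\end{lemma}

\begin{proof}
By the existence of Hilbert and Hom schemes, all morphisms from smooth curves
to fibres of $\A$ occur in countably many families, whose bases are
$S$-schemes of finite type. By generic smoothness and noetherian induction,
each base is a finite union of locally closed subvarieties, each of which is
either smooth over $S$ or does not dominate $S$. The point $s$ lies outside
the images of those of the second kind. So $f$ is a point of a subvariety
smooth over $S$, and we take a local analytic section through it.
\end{proof}

From now on assume that $f(D)$ \emph{generates} $A$, i.e.\ that $JD\to A$ is
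surjective. Put
\[
H=H^0(D,K_D),\qquad V=f^*H^0(A,\Omega^1_A),\qquad H=V\oplus W,
\]
where $W$ is the orthogonal complement of $V$ for the Hermitian form
$i\int\alpha\wedge\bar\beta$. Thus $\dim V=n$ and $\dim W=h-n$. We identify
$V$ with $H^0(A,\Omega_A^1)$, and write $\beta^V$ for the component in $V$ of
$\beta\in H$.

Fix an extension of $f$ as in Lemma \ref{lem:spread}. For $\xi\in T$ choose,
linearly in $\xi$, a Dolbeault representative $\mu_\xi\in A^{0,1}(T_D)$ of
the Kodaira--Spencer class of $\D$, and set
\[
\langle\xi,Q\rangle=\frac1{2\pi i}\int_D Q\,\mu_\xi,
\qquad Q\in H^0(D,2K_D).
\]

\begin{lemma}\label{lem:ivhs}
With notation as above:
\begin{itemize}
\item[(i)] $\langle\xi,\alpha\beta\rangle=0$ for all $\xi\in T$,
$\alpha\in V$, $\beta\in W$.
\item[(ii)] The map $T\to(\Sym^2V)^*$ sending $\xi$ to the form
$\langle\xi,\alpha\beta\rangle$ has rank $m$. If $\End(A)=\ZZ$, it is a
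nonzero multiple of the differential of the moduli map.
\end{itemize}
\end{lemma}

\begin{proof}
The variation of Hodge structure $H^1(\D_b,\QQ)$, $b\in B$, is the direct sum
of $H^1(\A_b,\QQ)$ and of its orthogonal complement for the intersection
form. At $b=s$ the $(1,0)$-parts of the two summands are $V$ and $W$. By
Griffiths' description of the Gauss--Manin connection,
$\langle\xi,\alpha\beta\rangle$ is a fixed nonzero multiple of
$\int_D\alpha\wedge\nabla_\xi\beta$, for any extension of $\beta$ to a
section of the Hodge bundle. Both summands are flat, which gives (i).

The intersection form restricts to a polarization of $H^1(A,\QQ)$, so it
pairs $V$ perfectly with $H^1(A,\CC)/V$. Hence the map in (ii) has the same
kernel as the differential of the period map of $\A$, which has rank $m$ at
$s$. If $\End(A)=\ZZ$, all polarizations of $H^1(A,\QQ)$ are proportional,
and the last assertion follows.
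\end{proof}

Let $Z$ be the fixed divisor of the linear system $|V|$ and let $z=\deg Z$.
The moving part defines the \emph{Gauss map}
$\gamma:D\to\Gamma\subset\PP(V^*)=\PP^{n-1}$ onto a nondegenerate irreducible
curve. If $k=\deg\gamma$ and $d=\deg\Gamma$, then
\begin{equation}\label{eq:kd}
kd=2h-2-z.
\end{equation}
For general $\omega\in V$ we have $\operatorname{div}(\omega)=Z+Y$, where $Y$
consists of $kd$ distinct points outside $Z$. The set $\gamma(Y)$ is a
general hyperplane section of $\Gamma$. By the general position theorem
\cite[Ch.~III, \S1]{ACGH}, any $n-1$ of its $d$ points are linearly
independent.

The space $K_Y=\bigoplus_{y\in Y}K_D|_y$ is a free module of rank one over
the algebra $\CC^Y$ of functions on $Y$. It carries the nondegenerate
symmetric \emph{residue pairing}
\[
(x,x')=\sum_{y\in Y}\Res_y\frac{xx'}{\omega},
\]
for which $(cx,x')=(x,cx')$ when $c\in\CC^Y$. Inside this pairing we write
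$\beta$ instead of $\beta|_Y$.

Suppose that $\alpha\in V$ satisfies $\langle\xi,\alpha V\rangle=0$. Then
$\langle\xi,\alpha H\rangle=0$ by Lemma \ref{lem:ivhs}(i). By Serre duality
there is a smooth function $u_\alpha$ on $D$, unique up to an additive
constant, with $\bar\partial u_\alpha=\mu_\xi\alpha$.

\begin{definition}\label{def:rep}
Let $T_\omega=\{\xi\in T:\langle\xi,\omega V\rangle=0\}$. For
$\xi\in T_\omega$, we say that the function $c=u_\omega|_Y\in\CC^Y$
\emph{represents} $\xi$. It is defined up to an additive constant.
\end{definition}

\begin{lemma}\label{lem:res}
Let $c$ represent $\xi\in T_\omega$.
\begin{itemize}
\item[(i)] $\langle\xi,\alpha\beta\rangle=(c\alpha,\beta)$ for all
$\alpha\in V$ and $\beta\in H$.
\item[(ii)] If $\alpha\in V$ and $\langle\xi,\alpha V\rangle=0$, then
$c\,\alpha|_Y\in H|_Y$.
\item[(iii)] Every $x\in K_Y$ orthogonal to $H|_Y$ belongs to $H|_Y$.
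\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\alpha$ vanishes on $Z$, the form $\theta=\alpha\beta/\omega$ has
at most simple poles, all on $Y$. By Stokes' theorem,
\[
\int_D\alpha\beta\,\mu_\xi=\int_D\theta\wedge\bar\partial u_\omega
=2\pi i\sum_{y\in Y}u_\omega(y)\Res_y\theta .
\]

(ii) The $(1,0)$-form $u_\omega\alpha-u_\alpha\omega$ is
$\bar\partial$-closed, hence holomorphic. Its restriction to $Y$ is
$c\,\alpha|_Y$.

(iii) The quotients $x_y/\omega$ define polar parts of order at most one at
the points $y\in Y$. The condition $(x,H)=0$ is the Mittag-Leffler condition
for a meromorphic function $F$ to exist with these polar parts and no other
poles. Then $F\omega\in H$ restricts to $x$.
\end{proof}

For subspaces $E,U\subset\CC^Y$ we denote by $E\cdot U$ the span of the
products of their elements. The next lemma is a form of Castelnuovo's
argument, also known in coding theory (cf.\ \cite{MZ}). We shall apply it to
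subspaces of $K_Y$, after trivializing the lines $K_D|_y$.

\begin{lemma}\label{lem:prod}
Let $Y$ be a finite set and $u\ge1$. Let $U\subset\CC^Y$ be a subspace
mapping onto $\CC^J$ for every $J\subset Y$ with $|J|\le u$. Let
$E\subset\CC^Y$ be a nonzero subspace, and let $Y_0$ be the set of points at
which some element of $E$ is nonzero. Then either $E\cdot U=\CC^{Y_0}$ or
\[
\dim E\cdot U\ \ge\ \dim E+u-1 .
\]
\end{lemma}

\begin{proof}
Choose $I\subset Y_0$ such that $E\to\CC^I$ is bijective, and
$J\subset Y_0\setminus I$ with $|J|=\min(u-1,|Y_0\setminus I|)$. It suffices
to show that $E\cdot U$ maps onto $\CC^{I\cup J}$.

Let $y\in I$. Multiply the element of $E$ restricting to $\delta_y$ on $I$ by
an element of $U$ restricting to $\delta_y$ on $J\cup\{y\}$. The product
restricts to $\delta_y$ on $I\cup J$, so the image contains $\CC^I$. Let now
$y\in J$. Multiply an element of $E$ with value $1$ at $y$ by an element of
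$U$ restricting to $\delta_y$ on $J$. The product restricts to $\delta_y$ on
$J$, so the image maps onto $\CC^J$.
\end{proof}

\section{Known results on Prym varieties and Prym-canonical curves}
\label{S:prym}

Assume $n=g-1+r/2\ge5$. We shall apply \S\,\ref{S:def} to the family of Prym
varieties over a smooth irreducible variety $S$ \'etale over $\R_{g,r}$.

\begin{theorem}\label{thm:known}
Let $P$ be the Prym variety of a very general cover in $\R_{g,r}$.
\begin{itemize}
\item[(i)] The Prym map is generically finite, so $m=3g-3+r$
(cf.\ \cite{B} for $r=0$, and \cite[\S2.1]{MP} for $r>0$).
\item[(ii)] $P$ is simple, and $\End(P)=\ZZ$ if $r=0$
(cf.\ \cite{BiPa} and \cite[\S1]{MP}).
\item[(iii)] $P$ is not isogenous to a Jacobian
(cf.\ \cite[Theorem 1.2]{MP}; for $r\le4$ this also follows from
$m>3n-3$).
\end{itemize}
\end{theorem}

By (ii), the image of every nonconstant map $D\to P$ generates $P$.

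In the rest of this section $r=0$, so that $g=n+1\ge6$ and $m=3n$. The cover
is given by a line bundle $\eta$ of order two on $C$, and $L=K_C\otimes\eta$
has degree $2n$. Pull-back by $j$ identifies $V=H^0(P,\Omega^1_P)$ with the
space $H^0(C,L)$ of anti-invariant forms on $\Ct$. The homomorphism
$1-\sigma:J\Ct\to P$ induced by $j$ is dual to the inclusion of $P$ in
$J\Ct$ (cf.\ \cite[Ch.~12]{BL}). Therefore
\begin{equation}\label{eq:onto}
j_*:H_1(\Ct,\ZZ)\longrightarrow H_1(P,\ZZ)\quad\text{is surjective.}
\end{equation}

\begin{theorem}\label{thm:quadrics}
Let $(C,\eta)$ be general of genus $g\ge6$.
\begin{itemize}
\item[(i)] $L$ embeds $C$ as a curve $C_\eta\subset\PP(V^*)$. The
codifferential of the Prym map is the multiplication map
$\Sym^2V\to H^0(C,2K_C)=T^*$, and it is surjective (cf.\ \cite{B,LS}).
\item[(ii)] If $g\ge9$, then $C_\eta$ is the only nondegenerate irreducible
curve in the intersection of the quadrics containing $C_\eta$
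(cf.\ \cite{LS}).
\end{itemize}
\end{theorem}

A general $\omega\in V$, viewed as a section of $L$, vanishes on a set
$X\subset C$ of $2n$ distinct points. We trivialize $L$ at each $p\in X$ and
write $\alpha(p)\in\CC$ for the value of $\alpha\in V$. Let $V_X\subset\CC^X$
be the image of $V$, which has dimension $n-1$. Then
\begin{gather}
\text{any $n-1$ points of $X$ impose independent conditions on $V_X$,}
\label{eq:gp}\\
V_X\cdot V_X=\CC^X. \label{eq:sq}
\end{gather}
The first statement is the general position theorem. The second follows from
Theorem \ref{thm:quadrics}(i) and from $H^1(C,2K_C-X)=H^1(C,L)=0$. Note that,
by \eqref{eq:gp}, an element of $V_X$ with $n-1$ zeros is zero.

\section{The approach through the zeros of a general $1$-form}
\label{S:approach}

We begin with an arbitrary family $\A\to S$.

\begin{proposition}\label{prop:bound}
In the situation of \S\,\ref{S:def} we have $d\ge m-n$. If moreover $h>n$,
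then $h\ge m-n+1$.
\end{proposition}

\begin{proof}
Let $E\subset\CC^Y$ be the vector space of all functions representing
elements of $T_\omega$. It contains the constants, which represent $0$.
Consider the linear map $E\to(\Sym^2V)^*$ sending $c$ to the form
$(c\alpha,\beta)$. It vanishes on the constants. Since $T_\omega$ has
codimension at most $n$ in $T$, Lemmas \ref{lem:ivhs}(ii) and
\ref{lem:res}(i) show that its rank is at least $m-n$. Its image lies in the
span of the squares of the $d$ points of $\gamma(Y)\subset\PP(V^*)$. Hence
\[
d\ge m-n,\qquad \dim E\ge m-n+1 .
\]
If $k\ge2$, then \eqref{eq:kd} gives $h\ge d+1\ge m-n+1$.

Suppose $k=1$ and $h>n$. Then $W\ne0$, and $W|_Y\neq0$ because $\omega$ is
general. The forms in $H$ vanishing on $Y$ make up a space of dimension
$h^0(\Oc_D(Z))\le z+1$, which contains $\omega\notin W$. So
$\dim W|_Y\ge h-n-z$.

By Lemmas \ref{lem:ivhs}(i) and \ref{lem:res}(i), the space $E\cdot V|_Y$ is
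orthogonal to $W|_Y$. In particular it is not all of $K_Y$. As $k=1$, Lemma
\ref{lem:prod} applies with $U=V|_Y$, $u=n-1$ and $Y_0=Y$. We obtain
\[
(m-n+1)+(n-2)\ \le\ \dim E\cdot V|_Y\ \le\ (2h-2-z)-(h-n-z),
\]
that is, $m-1\le h+n-2$.
\end{proof}

\begin{remark}
For $m=n(n+1)/2$ and for $m=3n-3$, Proposition \ref{prop:bound} gives back
the bounds $n(n-1)/2+1$ of \cite{P} and $2n-2$ of \cite{M}.
\end{remark}

Now let $A=P$ be the Prym variety of a very general \'etale cover, with
$n\ge5$, and let $f:D\to P$ be nonconstant. A general $\omega\in V$
determines both $X\subset C$ and $Y\subset D$. By Lemma \ref{lem:ivhs} and
Theorem \ref{thm:quadrics}(i), for each $p\in X$ a multiple $\xi_p\in T$ of
the Schiffer variation of $C$ at $p$ satisfies
$\langle\xi_p,\alpha\beta\rangle=\alpha(p)\beta^V(p)$ for $\alpha\in V$ and
$\beta\in H$. Since $\omega(p)=0$, we have $\xi_p\in T_\omega$. If $c_p$
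represents $\xi_p$, then
\begin{equation}\label{eq:cp}
(c_p\alpha,\beta)=\alpha(p)\,\beta^V(p)\qquad(\alpha\in V,\ \beta\in H).
\end{equation}
By \eqref{eq:sq}, the $2n$ bilinear forms $\alpha(p)\beta(p)$ on $V$ are
linearly independent. Hence so are the $2n$ functions $c_p$, whichever
additive constants are chosen.

\begin{proposition}\label{prop:iso}
The representatives $c_p$, $p\in X$, can be chosen so that
\[
(c_p\alpha,c_q\beta)=0\qquad\text{for all }p,q\in X\text{ and }
\alpha,\beta\in V.
\]
\end{proposition}

\begin{proof}
Start from arbitrary representatives and put
$B_{pq}(\alpha,\beta)=(c_p\alpha,c_q\beta)$. This is a symmetric bilinear
form on $V$, and $B_{pq}=B_{qp}$. Let $V_p=\{\alpha\in V:\alpha(p)=0\}$.

If $\alpha\in V_p$, then $\langle\xi_p,\alpha V\rangle=0$. By Lemma
\ref{lem:res}(ii) there is $\varphi\in H$ with $\varphi|_Y=c_p\,\alpha|_Y$.
Let $\psi_p(\alpha)\in V_X$ be the image of $\varphi^V$. Formula
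\eqref{eq:cp} for $c_q$ gives
\begin{equation}\label{eq:B}
B_{pq}(\alpha,\beta)=\psi_p(\alpha)(q)\,\beta(q)
\qquad(q\in X,\ \alpha\in V_p,\ \beta\in V).
\end{equation}
In particular $\psi_p:V_p\to V_X$ is well defined and linear. Replacing $c_p$
by $c_p-t$, with $t\in\CC$, replaces $\psi_p(\alpha)$ by
$\psi_p(\alpha)-t\alpha|_X$, and leaves $\psi_q$ unchanged for $q\neq p$.

\smallskip
\emph{Step 1: we can arrange that $\psi_p=0$ for all $p$.}
Fix $p$ and put $X'=X\setminus\{p\}$. Let $q\in X'$ and
$\alpha\in V_p\cap V_q$, and choose $\beta\in V_p$ with $\beta(q)=1$. Using
\eqref{eq:B} twice,
\[
\psi_p(\alpha)(q)=B_{pq}(\alpha,\beta)=B_{qp}(\alpha,\beta)
=\psi_q(\alpha)(p)\,\beta(p)=0 .
\]
So the linear form $\alpha\mapsto\psi_p(\alpha)(q)$ on $V_p$ is a multiple of
$\alpha\mapsto\alpha(q)$. In other words, there is a function
$a\in\CC^{X'}$ with
\[
\psi_p(\alpha)|_{X'}=a\cdot\alpha|_{X'}\qquad(\alpha\in V_p).
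\]
We claim that $a$ is constant.

Let $U$ and $U'$ be the images of $V$ and $V_p$ in $\CC^{X'}$. Then
$\dim U=n-1$, the subspace $U'$ is a hyperplane of $U$, and $aU'\subset U$.
Define
\[
U_0=U,\qquad U_{i+1}=\{v\in U_i: a^iv\in U'\}.
\]
By induction $a^lU_i\subset U$ for $l\le i$, and $\dim U_i\ge n-1-i$. So
there is $v\ne0$ such that $v,av,\dots,a^{n-2}v$ all lie in $U$. If these
vectors were independent they would span $U$, and $U\cdot U$ would be spanned
by the $2n-3$ vectors $a^iv^2$ with $0\le i\le 2n-4$. But $U\cdot U$ has
dimension $2n-1$, by \eqref{eq:sq}.

Hence $F(a)v=0$ for some nonzero polynomial $F$ of degree at most $n-2$. Take
$F$ of least degree and write $F(x)=(x-t)G(x)$. Then $v'=G(a)v$ is a nonzero
element of $U$ with $(a-t)v'=0$. By \eqref{eq:gp}, $v'$ has at most $n-2$
zeros, so $a$ takes the value $t$ at $n+1$ or more points of $X'$. Every
element of $(a-t)U'\subset U$ vanishes at these points, and is therefore
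zero. Since the elements of $U'$ have no common zero on $X'$, we get $a=t$,
as claimed.

Replace $c_p$ by $c_p-t$. Now $\psi_p(\alpha)\in V_X$ vanishes on $X'$, so it
is zero by \eqref{eq:gp}. We do this for every $p$.

\smallskip
\emph{Step 2: the forms $B_{pq}$ vanish.}
By \eqref{eq:B}, the kernel of $B_{pq}=B_{qp}$ now contains $V_p$ and $V_q$.
For $p\ne q$ we have $V_p+V_q=V$, so $B_{pq}=0$. For $p=q$ we get
\[
B_{pp}(\alpha,\beta)=\lambda_p\,\alpha(p)\beta(p)
\]
for some $\lambda_p\in\CC$, and it remains to show that $\lambda_p=0$.

Choose a subset $I\subset X$ of $n$ points containing $p$. By \eqref{eq:gp}
there are numbers $t_q$, $q\in I$, all nonzero, with
$\sum_{q\in I}t_q\alpha(q)=0$ for every $\alpha\in V$. Put $t_q=0$ for
$q\in X\setminus I$. Choose $\alpha_0\in V$ with no zero on $X$, and set
\[
x=\sum_{q\in I}\frac{t_q}{\alpha_0(q)}\;c_q\,\alpha_0|_Y\ \in K_Y .
\]
By \eqref{eq:cp}, $(x,\beta)=\sum_q t_q\beta^V(q)=0$ for all $\beta\in H$. By
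Lemma \ref{lem:res}(iii), $x=\varphi|_Y$ for some $\varphi\in H$. For
$q\in X$ we compute $(c_q\alpha_0,x)$ first from \eqref{eq:cp} and then from
the definition of $x$:
\[
\alpha_0(q)\,\varphi^V(q)=(c_q\alpha_0,x)=t_q\lambda_q\,\alpha_0(q).
\]
Thus $\varphi^V$ vanishes at the $n$ points of $X\setminus I$, hence on all
of $X$ by \eqref{eq:gp}. Taking $q=p$ gives $\lambda_p=0$.
\end{proof}

\section{The least genus, and curves of genus $h\le 3n-2$}\label{S:main}

We prove the following form of Theorem \ref{thm:intro}, in which $f$ is not
assumed to be birational onto its image.

\begin{theorem}\label{thm:main}
Let $P$ be the Prym variety of a very general cover $\Ct\to C$ in
$\R_{g,r}$, with $n=\dim P\ge5$. Let $f:D\to P$ be a nonconstant morphism
from a smooth connected projective curve of genus $h$.
\begin{itemize}
\item[(i)] One has $h\ge 2g-1+r/2$.
\item[(ii)] If $r=0$ and $h\le3n-2$, then $h=2n+1$. Moreover $D$ has an
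involution $\iota$ without fixed points such that $f+f\circ\iota$ is
constant, and $f$ induces an isogeny from the Prym variety of
$D\to D/\iota$ to $P$.
\item[(iii)] If $r=0$, $h\le 3n-2$ and $n\ge8$, there is an isomorphism
$D\cong\Ct$ under which $f$ is a translate of $t\cdot j$, for an integer
$t\neq0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:main}
(1) By (i), applied to the normalization of its image, each map $t\cdot j$
with $t\ne0$ has an image of geometric genus exactly $2g-1+r/2$. So Theorem
\ref{thm:intro} follows by applying Theorem \ref{thm:main} to the
normalizations of the curves in $P$.

(2) For $r=0$ and $n=5$, $P$ is a very general principally polarized abelian
fivefold. Here (i) is contained in \cite{P}, while (ii) excludes the genera
$12$ and $13$. The conclusion of (iii) fails in this case, because the Prym
map has degree $27$ (cf.\ \cite{DS}).
\end{remark}

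\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Theorem \ref{thm:known}, the curve $f(D)$ generates $P$, we have
$h>n$, and $m=3g-3+r$. Proposition \ref{prop:bound} gives
\[
h\ \ge\ (3g-3+r)-(g-1+r/2)+1\ =\ 2g-1+r/2 .
\]

(ii) Let $r=0$. Then $m=3n$, and $d\ge2n$ by Proposition \ref{prop:bound}. We
distinguish cases according to the degree $k$ of the Gauss map.

If $k\ge3$, then \eqref{eq:kd} gives $2h-2\ge6n$, which is excluded.

If $k=1$, choose the functions $c_p$ as in Proposition \ref{prop:iso}, and
let $E$ be their span, of dimension $2n$. The subspace $E\cdot V|_Y$ of $K_Y$
is totally isotropic. So its dimension is at most $|Y|/2\le h-1$, and it
contains no nonzero vector supported at a single point. By Lemma
\ref{lem:prod} with $u=n-1$, its dimension is at least $2n+(n-2)$. We have
shown, for every nonconstant map from a curve to $P$, that
\begin{equation}\label{eq:k1}
k=1\quad\Longrightarrow\quad h\ge3n-1 .
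\end{equation}

Therefore $k=2$. Let $\iota$ be the involution of $D$ over $\Gamma$, so that
$D'=D/\iota$ is the normalization of $\Gamma$. Let $H^-\subset H$ be the
space of anti-invariant forms. We claim that $V=H^-$.

For $\alpha\in V$ the function $\alpha/\omega$ is $\iota$-invariant, so
\[
\alpha+\iota^*\alpha=\frac{\alpha}{\omega}\,(\omega+\iota^*\omega).
\]
Suppose $\omega+\iota^*\omega\neq0$. Then the map $D'\to P$ induced by
$f+f\circ\iota$ is nonconstant, and by the formula its Gauss map is the
birational map $D'\to\Gamma$. By \eqref{eq:k1}, $D'$ has genus at least
$3n-1>h$, which is absurd. Hence $V\subset H^-$, and $f+f\circ\iota$ is
constant.

Suppose $V\ne H^-$. Then there is a nonzero $w\in W\cap H^-$. Since $\omega$
is general, $w$ has no zero on $Y$, and $Y=Y_1\sqcup\iota(Y_1)$ for a set
$Y_1$ mapping bijectively onto $\gamma(Y)$. Define $c_p^-\in\CC^{Y_1}$ by
$c_p^-(y)=c_p(y)-c_p(\iota y)$. For $\alpha\in V$ and $\beta\in H^-$ the form
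$\alpha\beta/\omega$ is anti-invariant, so its residues at $y$ and $\iota y$
are opposite. Thus \eqref{eq:cp} becomes
\[
\sum_{y\in Y_1}c_p^-(y)\Res_y\frac{\alpha\beta}{\omega}
=\alpha(p)\,\beta^V(p)\qquad(\alpha\in V,\ \beta\in H^-).
\]
Taking $\beta\in V$, we see that the $c_p^-$ span a space $E^-$ of dimension
$2n$. Taking $\beta=w$, we see that $E^-\cdot V|_{Y_1}$ lies in a hyperplane
which contains no nonzero vector supported at a single point. Lemma
\ref{lem:prod} and \eqref{eq:kd} give
\[
3n-2\ \le\ \dim E^-\cdot V|_{Y_1}\ \le\ d-1\ \le\ h-2,
\]
a contradiction. This proves the claim.

It follows that $f$ induces an isogeny from the Prym variety of $D\to D'$ to
$P$, and that $D'$ has genus $h-n$. If $\iota$ has $r'$ fixed points, the
Riemann--Hurwitz formula gives $h=2n+1-r'/2$. On the other hand
$h=d+1+z/2\ge 2n+1+z/2$ by \eqref{eq:kd}. Hence $r'=z=0$ and $h=2n+1$.

\smallskip
(iii) Let $I(\Gamma)$ and $I(C_\eta)$ be the spaces of quadrics in $\Sym^2V$
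containing $\Gamma$ and $C_\eta$. An element of $I(\Gamma)$ maps to zero in
$H^0(D,2K_D)$, so it pairs to zero with every $\xi\in T$. By Lemma
\ref{lem:ivhs}(ii) and Theorem \ref{thm:quadrics}(i), it maps to zero in
$H^0(C,2K_C)$. Thus $I(\Gamma)\subset I(C_\eta)$, and the latter space has
codimension $3n$ in $\Sym^2V$.

By (ii), the cover $D\to D'$ is \'etale, given by a line bundle $\eta'$ of
order two, and $V=H^0(D',K_{D'}\otimes\eta')$. So $I(\Gamma)$ is the kernel
of a map from $\Sym^2V$ to $H^0(D',2K_{D'})$, which has dimension $3n$. Hence
$I(\Gamma)=I(C_\eta)$. As $g=n+1\ge9$, Theorem \ref{thm:quadrics}(ii) gives
$\Gamma=C_\eta$.

This identifies $D'$ with $C$. Since $z=0$, the hyperplane bundle of
$\Gamma=C_\eta$ is isomorphic both to $K_C\otimes\eta'$ and to
$K_C\otimes\eta$. Therefore $\eta'\cong\eta$, and $D\cong\Ct$ over $C$. The
two isomorphisms
\[
f^*,\ j^*:\ H^0(P,\Omega^1_P)\longrightarrow H^0(C,L)
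\]
define the same embedding of $C$ in $\PP(V^*)$, so $f^*=t\,j^*$ for some
$t\in\CC^*$. The periods of $f$ are then $t$ times those of $j$. By
\eqref{eq:onto}, multiplication by $t$ maps the lattice $H_1(P,\ZZ)$ into
itself. So $t\in\End(P)=\ZZ$, and $f-t\cdot j$ is constant.
\end{proof}

We end with two questions that the argument leaves open.

\begin{question}
What is the least genus greater than $2n+1$ of a curve on the Prym variety of
a very general \'etale cover? Theorem \ref{thm:main} bounds it below by
$3n-1$, and we do not claim that this is sharp.
\end{question}

\begin{question}
Does Theorem \ref{thm:main}(iii) hold for $n=6,7$, and for which $(g,r)$ with
$r>0$ are all curves of least genus translates of multiples of the Abel--Prym
curve? In the \'etale case the hypothesis $n\ge8$ enters only through Theorem
\ref{thm:quadrics}(ii).
\end{question}

\begin{thebibliography}{ACGH}

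\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267,
Springer, 1985.

\bibitem[BCV]{BCV} F.~Bardelli, C.~Ciliberto, A.~Verra, \emph{Curves of
minimal genus on a general abelian variety}, Compositio Math. 96 (1995),
115--147.

\bibitem[BP]{BP} F.~Bardelli, G.~P.~Pirola, \emph{Curves of genus $g$ lying
on a $g$-dimensional Jacobian variety}, Invent. Math. 95 (1989), 263--276.

\bibitem[B]{B} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes
interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 309--391.

\bibitem[BL]{BL} Ch.~Birkenhake, H.~Lange, \emph{Complex abelian varieties},
2nd ed., Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[BiPa]{BiPa} I.~Biswas, K.~H.~Paranjape, \emph{The Hodge conjecture
for general Prym varieties}, J. Algebraic Geom. 11 (2002), 33--39.

\bibitem[CGT]{CGT} C.~Ciliberto, G.~van der Geer, M.~Teixidor i Bigas,
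\emph{On the number of parameters of curves whose Jacobians possess
nontrivial endomorphisms}, J. Algebraic Geom. 1 (1992), 215--229.

\bibitem[CP]{CP} A.~Collino, G.~P.~Pirola, \emph{The Griffiths infinitesimal
invariant for a curve in its Jacobian}, Duke Math. J. 78 (1995), 59--88.

\bibitem[DS]{DS} R.~Donagi, R.~Smith, \emph{The structure of the Prym map},
Acta Math. 146 (1981), 25--102.

\bibitem[LM]{LM} R.~Laface, C.~Mart\'inez, \emph{Isogenies of Prym
varieties}, Le Matematiche 72 (2017), no.~2, 131--140.

\bibitem[LS]{LS} H.~Lange, E.~Sernesi, \emph{Quadrics containing a
Prym-canonical curve}, J. Algebraic Geom. 5 (1996), 387--399.

\bibitem[M]{M} V.~O.~Marcucci, \emph{On the genus of curves in a Jacobian
variety}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 735--754.

\bibitem[MNP]{MNP} V.~Marcucci, J.~C.~Naranjo, G.~P.~Pirola, \emph{Isogenies
of Jacobians}, Algebr. Geom. 3 (2016), 424--440.

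\bibitem[MP]{MP} V.~O.~Marcucci, G.~P.~Pirola, \emph{Generic Torelli theorem
for Prym varieties of ramified coverings}, Compos. Math. 148 (2012),
1147--1170.

\bibitem[MZ]{MZ} D.~Mirandola, G.~Z\'emor, \emph{Critical pairs for the
product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015), 4928--4937.

\bibitem[NP]{NP} J.~C.~Naranjo, G.~P.~Pirola, \emph{On the genus of curves in
the generic Prym variety}, Indag. Math. (N.S.) 5 (1994), 101--105.

\bibitem[P]{P} G.~P.~Pirola, \emph{Abel--Jacobi invariant and curves on
generic abelian varieties}, in: Abelian varieties (Egloffstein, 1993),
de Gruyter, Berlin, 1995.

\end{thebibliography}

\end{document}
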